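\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\kEK}{k^{\rm EK}_h}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}

\title{Eyring--Kramers exit rates without geometric assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exit of $dX_t=-\nabla f(X_t)dt+\sqrt h\,dB_t$ from a bounded metastable domain as $h\to0$. Starting from the quasi stationary distribution, we compute the exit density pointwise, with a relative error, at arbitrarily high energy. This is done where the boundary is transverse to $\nabla f$, and where it is the stable manifold of a saddle point. The assumptions on Agmon distances and energy gaps made in earlier works are not needed, and the rest of the boundary may be arbitrary. In particular, for the exact basin of attraction of a Morse--Smale gradient flow, the rate through every saddle point obeys the Eyring--Kramers law, with the optimal relative error $O(\sqrt h)$. The law fails along a connection between two saddle points. We also find the threshold on deterministic initial conditions below which the same asymptotics hold.
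\end{abstract}

\tableofcontents

\section{Motivation and presentation of the results}

Kinetic Monte Carlo models replace a metastable diffusion by a jump process whose rates are read from the saddle points of the potential. They use all the saddle points around a state, even those which are crossed with exponentially small probability. Di Ges\`u, Leli\`evre, Le Peutrec and Nectoux~\cite{DLLN} justified these rates when the saddle points are far apart and have comparable energies, and gave evidence that such restrictions are needed. We show that they are not, even when the state is the exact basin of attraction of a minimum.

Sections~\ref{s:dyn}--\ref{s:qsd} introduce the model and the earlier results. Our main results are stated in Section~\ref{s:main}. They are extended to other initial conditions and discussed in Section~\ref{s:disc}. Section~\ref{s:strat} outlines the proofs.

\subsection{The overdamped Langevin dynamics and the Eyring--Kramers rates}\label{s:dyn}

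Let $f:\R^d\to\R$ be $C^\infty$, let $\Omega\subset\R^d$ be bounded, open and connected, and consider
\[
dX_t=-\nabla f(X_t)\,dt+\sqrt h\,dB_t,\qquad \tau=\inf\{t\ge0,\ X_t\notin\Omega\}.
\]
Only a neighborhood of $\overline\Omega$ matters, so we assume that $\nabla f$ and its derivatives are bounded. We write $b=-\nabla f$ for the drift, $\varphi_t$ for its flow, $L=\frac h2\Delta+b\cdot\nabla$ for the generator, and
\[
m(dx)=e^{-\frac2hf(x)}dx,\qquad Z_h=m(\Omega).
\]
A \emph{saddle point} is a non degenerate critical point $z$ of index one, and $-\beta_z$ is the negative eigenvalue of $\Hess f(z)$. The stable manifold $W^s(z)$ is an embedded hypersurface, diffeomorphic to $\R^{d-1}$. The unstable manifold consists of $z$ and two trajectories, its \emph{branches}, which leave $z$ on the two sides of $W^s(z)$. The Eyring--Kramers rate of exit through $z$ from the well of a minimum $x_0$ is
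\begin{equation}\label{EK}
\kEK(z)=\frac{\beta_z}{\pi}\sqrt{\frac{\det\Hess f(x_0)}{|\det\Hess f(z)|}}\;e^{-\frac2h(f(z)-f(x_0))}.
\end{equation}

\subsection{Review of the literature on the exit point}

\paragraph{Exits of lowest energy.} Large deviations~\cite{FW} give the exponential order of exit probabilities. The limit law of $X_\tau$ was found formally in~\cite{MS} and rigorously in~\cite{Kamin,Day84}. Domains with several wells are treated in~\cite{part1,part2}, and the total exit rate with saddle points on $\pa\Omega$ in~\cite{LN,LMN}. The prefactors in these works concern the most likely exits.

\paragraph{Exits of higher energy.} In~\cite{DLLN}, $\Omega$ is smooth, $\pa_nf>0$ on $\pa\Omega$, and $x_0$ is the only critical point. Let $z_1,\dots,z_p$ be the local minima of $f|_{\pa\Omega}$, by increasing energy, and let $B_{z_i}$ be their basins in $\pa\Omega$. Theorem~1 of~\cite{DLLN} gives the rate through each $z_i$, from the quasi stationary distribution, provided that
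\begin{equation}\label{geo}
\begin{gathered}
\text{the Agmon distance from $z_i$ to }\pa\Omega\setminus B_{z_i}\text{ exceeds }\max[f(z_p)-f(z_i),f(z_i)-f(z_1)],\\
\text{for every $i$, and }\quad f(z_1)-f(x_0)>f(z_p)-f(z_1).
\end{gathered}
\end{equation}
For a deterministic starting point $x$, it is further required that $f(x)<2f(z_1)-f(z_i)$ and $2(f(z_i)-f(z_1))<f(z_1)-f(x_0)$.

Leli\`evre, Le Peutrec and Nectoux~\cite{LLN} proved~\eqref{EK} for true saddle points, with relative error $O(\sqrt h)$. Their domain is a smoothed basin of attraction, and for the higher saddle points they assume the analogue of~\eqref{geo}. To our knowledge this is the best result in that case.

For a single well with $\pa_nf>0$, Borisov and Sultanov~\cite{BS} constructed a complete boundary layer expansion of the principal eigenfunction, and deduced an expansion of its normal derivative in $L^2(\pa\Omega)$. We therefore regard Corollary~\ref{c:1} below as essentially known. What is new here concerns true saddle points, general domains, and deterministic initial conditions.

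\paragraph{Origin of the tools.} The boundary layer profiles that we use, and the equation for their width along a separatrix, come from the formal theory~\cite{MS,MST}. Reading the exit law from a density on the state space goes back to~\cite{Day84}, and exponential leveling to~\cite{Day82}. The use of the committor and of its equilibrium measure follows~\cite{BEGK}. The weighted estimate of Section~\ref{s:agmon} is of the type developed in~\cite{HS}.

\subsection{Quasi stationary distribution}\label{s:qsd}

Let $\lambda_h$ be the smallest eigenvalue of $-L$ on $L^2(\Omega,m)$, with form domain $H^1_0(\Omega)$. Let $u_h>0$ be the associated eigenfunction, with $\int u_h^2\,dm=1$. The quasi stationary distribution is $\nu_h=u_hm/\int u_h\,dm$. Under $\P_{\nu_h}$, the time $\tau$ is exponential with parameter $\lambda_h$ and is independent of $X_\tau$, see~\cite{LLLP}. The exit is thus exactly a jump, with rates
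\[
k_h(\Sigma)=\lambda_h\,\P_{\nu_h}[X_\tau\in\Sigma].
\]

\subsection{Statement of the main results}\label{s:main}

\subsubsection{Notation and hypotheses}

All estimates are for $h$ small enough. The constants $c,C>0$ do not depend on $h$ and may change from line to line. No regularity of $\pa\Omega$ is assumed.

\begin{itemize}
\item[\textbf{[A1]}] The minimum of $f$ on $\overline\Omega$ is attained at a single point $x_0\in\Omega$, and $\Hess f(x_0)>0$.
\end{itemize}
Let $\A$ be the open set of points whose forward trajectory stays in $\Omega$ and converges to $x_0$. Let $B$ be the closed ball of center $x_0$ and radius $r$, let $\tau_B$ be its hitting time, and set $T_h=\sup_{x\in\Omega}\E_x[\tau\wedge\tau_B]$. The second hypothesis says that $\Omega$ is metastable around $x_0$.
\begin{itemize}
\item[\textbf{[A2]}] For every small $r>0$, there is $c>0$ such that $\lambda_hT_h\le e^{-c/h}$.
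\end{itemize}
It allows other, shallower wells in $\Omega$. By Lemma~\ref{l:time}, under \textbf{[A1]} it follows from:
\begin{itemize}
\item[\textbf{[A3]}] The points whose forward trajectory converges to $x_0$ or leaves $\overline\Omega$ are dense in $\Omega$.
\end{itemize}
If $x_0$ is a non degenerate local minimum and $\A=\Omega$, then \textbf{[A1]} and \textbf{[A3]} hold. Indeed, the trajectories starting near $\pa\Omega$ cross a fixed small sphere around $x_0$, so $\min_{\pa\Omega}f>f(x_0)$. This covers the settings of~\cite{DLLN} and~\cite{LLN}, and every bounded basin of attraction. Hypothesis \textbf{[A3]} also holds if the critical points in $\overline\Omega$ are non degenerate and $x_0$ is the only one of index zero, since the other stable manifolds are then null sets.

A basin of attraction may lie on both sides of its boundary, so we treat each side separately.

\begin{definition}
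A \emph{face} is a smooth embedded hypersurface $S\subset\R^d\setminus\Omega$ with a continuous unit normal $n$. Its \emph{side} is the one towards which $-n$ points. The face is \emph{attracted} if, near each point of $S$, its side is contained in $\A$. We denote by $p_\mu$ the density, with respect to the surface measure $\sigma$ on $S$, of the exits which occur through $S$ from its side when $X_0\sim\mu$.
\end{definition}

For a smooth domain, $\pa\Omega$ with its outward normal is a face, and $p_\mu$ is the density of $X_\tau$. For a saddle point $z$ and $y\in W^s(z)$, we set $\beta(y)=-\Hess f(y)(n(y),n(y))$ and
\begin{equation}\label{a}
a_z(y)=\Big(2\int_0^\infty\exp\Big(-2\int_0^t\beta(\varphi_s(y))\,ds\Big)dt\Big)^{-1/2}.
\end{equation}
Notice that $\beta(z)=\beta_z$ and $a_z(z)=\sqrt{\beta_z}$.

\subsubsection{Main results}

\begin{theorem}\label{t:1}
Assume \textbf{[A1]} and \textbf{[A2]}. Let $S$ be an attracted face, and write
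\[
\lambda_h\,p_{\nu_h}(y)=Z_h^{-1}\,\kappa_h(y)\,e^{-\frac2hf(y)},\qquad y\in S.
\]
The following estimates hold uniformly on the compact subsets of $S$.
\begin{enumerate}
\item If $\pa_nf>0$ on $S$, there are smooth functions $\alpha_j$ such that, for every $J$,
\[
\kappa_h=\pa_nf+\sum_{j=1}^Jh^j\alpha_j+O(h^{J+1}).
\]
\item If $S$ is a positively invariant open subset of $W^s(z)$ which contains the saddle point $z$, then
\[
\kappa_h=\sqrt{h/\pi}\;a_z\,\big(1+O(\sqrt h)\big).
\]
\end{enumerate}
Moreover, for every level $E'$ and every $\delta>0$,
\begin{equation}\label{tail}
k_h(\{f\ge E'\})\le e^{-\frac2h(E'-f(x_0)-\delta)}.
\end{equation}
\end{theorem}

\begin{corollary}\label{c:1}
Assume that $\Omega$ is smooth, that $\pa_nf>0$ on $\pa\Omega$, and that the non degenerate minimum $x_0$ is the only critical point of $f$ in $\overline\Omega$. Then, uniformly on $\pa\Omega$,
\[
p_{\nu_h}=\frac{\pa_nf\,e^{-\frac2hf}}{\int_{\pa\Omega}\pa_nf\,e^{-\frac2hf}d\sigma}\,(1+O(h)).
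\]
Let $z$ be a non degenerate local minimum of $f|_{\pa\Omega}$. Let $\Sigma\subset\pa\Omega$ be a neighborhood of $z$ such that $z$ is the only minimum point of $f$ on $\overline\Sigma$. Then
\[
\int_\Sigma\pa_nu_h\,e^{-\frac2hf}d\sigma=-\frac{2\pi^{\frac{d-2}4}(\det\Hess f(x_0))^{\frac14}\,\pa_nf(z)}{\sqrt{\det\Hess f|_{\pa\Omega}(z)}}\;h^{\frac{d-6}4}e^{-\frac{2f(z)-f(x_0)}h}(1+O(h)).
\]
Thus Theorem~1 of~\cite{DLLN} holds without~\eqref{geo}.
\end{corollary}

\begin{corollary}\label{c:2}
Assume that $\Omega$ is smooth, that $x_0$ is a non degenerate minimum, and that $\A=\Omega$. Let $z\in\pa\Omega$ be a saddle point with a positively invariant open neighborhood $\Gamma\subset W^s(z)$ in $\pa\Omega$. Then $k_h(\Sigma)=\kEK(z)(1+O(\sqrt h))$ for every neighborhood $\Sigma$ of $z$ in $\pa\Omega$ with $\overline\Sigma\subset\Gamma$. Thus the rates of~\cite{LLN} hold without the analogue of~\eqref{geo}.
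\end{corollary}

The next result needs no smoothing of the basin, and it counts all the exits through $W^s(z)$.

\begin{theorem}\label{t:2}
Let $\Omega$ be the basin of attraction of a local minimum $x_0$. Assume that $\Omega$ is bounded and that the critical points of $f$ in $\overline\Omega$ are non degenerate. Then $k_h$ is carried by the stable manifolds of the saddle points $z\in\pa\Omega$. For such a point $z$ and a branch $\gamma$ of $z$, let $k_h(z,\gamma)$ be the total rate of the exits through $W^s(z)$ from the side of $\gamma$.
\begin{enumerate}
\item If $\gamma$ converges to $x_0$, then $k_h(z,\gamma)=\kEK(z)(1+O(\sqrt h))$.
\item If $\gamma$ does not meet $\overline\Omega$, then $k_h(z,\gamma)=0$.
\item If $\gamma$ converges to a saddle point on $\pa\Omega$, then $k_h(z,\gamma)=o(\kEK(z))$.
\item In all cases, $k_h(z,\gamma)\le\kEK(z)(1+O(\sqrt h))$.
\end{enumerate}
\end{theorem}

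If the flow is Morse--Smale, the index decreases strictly along connecting trajectories, so only cases 1 and 2 occur. Then, for \emph{every} saddle point $z\in\pa\Omega$,
\[
k_h(W^s(z))=m_z\,\kEK(z)\,\big(1+O(\sqrt h)\big),
\]
where $m_z\in\{1,2\}$ is the number of branches of $z$ which converge to $x_0$. These rates add up to $\lambda_h$. If $d\le2$, cases 1--3 are exhaustive for every Morse function.

\subsection{Discussion and generalizations}\label{s:disc}

\subsubsection{Deterministic initial conditions}

We assume here that the exit level
\[
E=f(x_0)-\tfrac12\lim_{h\to0}h\ln\lambda_h
\]
exists. By the results above, it equals $\min_{\pa\Omega}f$ in the settings of~\cite{DLLN} and~\cite{LLN}. For a Morse--Smale basin, it is the lowest energy of a saddle point on $\pa\Omega$.

When $\Omega$ is Lipschitz, let $d_a(x,y)$ be the infimum of $\int|\nabla f(\gamma)||\gamma'|$ over the paths in $\Omega$ from $x$ to $y$, extended by continuity to $\overline\Omega$. (Unlike in~\cite{DLLN}, the full gradient is used up to the boundary.) We set
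\[
H(x,y)=\tfrac12\big(f(x)+f(y)-d_a(x,y)\big)\le\min(f(x),f(y)).
\]

\begin{theorem}\label{t:3}
Assume \textbf{[A1]} and \textbf{[A3]}. Let $S$ be an attracted face as in item 1 or 2 of Theorem~\ref{t:1}.
\begin{enumerate}
\item Uniformly for $x$ in a compact subset of $\A\cap\{f<E\}$ and $y$ in a compact subset of $S$,
\begin{equation}\label{same}
p_x(y)=p_{\nu_h}(y)\big(1+O(e^{-c/h})\big).
\end{equation}
For these $x$ and for $E'\ge E$, the bound~\eqref{tail} also holds with $\lambda_h\P_x[X_\tau\in\cdot\,]$ in place of $k_h$.
\item Assume that $\Omega$ is Lipschitz, that the critical points in $\overline\Omega$ are non degenerate, and that $x_0$ is the only one of index zero. Let $x\in\A$. Then~\eqref{same} holds uniformly on the compact subsets of $\{y\in S,\ H(x,y)<E\}$. If $y\in S$ and $H(x,y)>E$, then for every small neighborhood $\Sigma$ of $y$,
\[
\P_x[X_\tau\in\Sigma]\ge e^{c/h}\,\P_{\nu_h}[X_\tau\in\Sigma].
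\]
\item In the setting of Corollary~\ref{c:1}, $p_x/p_{\nu_h}\to1$ uniformly on $\pa\Omega$ if and only if $f(x)<\min_{\pa\Omega}f$.
\end{enumerate}
\end{theorem}

In particular, the rates in Corollary~\ref{c:2} and in item 1 of Theorem~\ref{t:2} are correct from every starting point of energy less than $E$. Item 1 also answers the question, left open in~\cite[Section 1.6.2]{DLLN}, of whether the extra condition on the depth of the well can be dropped for deterministic initial conditions. The threshold in item 2 compares two routes to $y$. Falling to $x_0$ first has cost $2(f(y)-E)$, and going directly has cost $2(f(y)-H(x,y))$.

\subsubsection{On the assumptions and the error terms}

The potential for which a wrong prefactor is observed numerically in~\cite[Section 1.6.2]{DLLN} has curves of critical points in $\Omega$, so it does not contradict Corollary~\ref{c:1}. The one-dimensional computation made there bounds a remainder from above, and gives only a sufficient condition.

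The error $O(\sqrt h)$ is optimal. If $d=1$ and $z<x_0$, the function $q$ of Section~\ref{s:red} is proportional to $\int_z^xe^{2f/h}$ near $z$. Proposition~\ref{p:red} and Laplace's method then give
\[
\frac{k_h(\{z\})}{\kEK(z)}=1-\frac{f'''(z)}{3\sqrt\pi\,\beta_z^{3/2}}\sqrt h+O(h).
\]

Three cases are not settled here.
\begin{itemize}
\item In Theorem~\ref{t:2}, a branch may end at a critical point of $\pa\Omega$ of index at least two. This is non generic and requires $d\ge3$. We then prove only item 4.
\item Theorem~\ref{t:1} gives only the bound~\eqref{tail} at boundary points which are attracted by another well.
\item Item 2 of Theorem~\ref{t:3} covers neither the equality $H(x,y)=E$ nor domains which are not Lipschitz.
\end{itemize}

\subsection{Strategy of the proofs and outline of the paper}\label{s:strat}

The conditions~\eqref{geo} arise in~\cite{DLLN,LLN} because $u_h$ is approximated in spaces weighted by $m$, whose norms hardly see the regions of high energy. We work in the uniform norm instead. In Section~\ref{s:red}, we show that $u_h/u_h(x_0)$ is uniformly exponentially close to a committor function. In Section~\ref{s:layer}, we compute this function near a face by means of barriers, and prove Theorem~\ref{t:1}. Sections~\ref{s:basin} and~\ref{s:init} contain the proofs of Theorems~\ref{t:2} and~\ref{t:3}.

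\section{General setting and reduction to the committor}\label{s:red}

We assume \textbf{[A1]}. We take $r$ so small that $B(x_0,4r)\subset\A$ and $\Hess f\ge\kappa>0$ on this ball. We set $D=\Omega\setminus B$ and
\[
q(x)=\P_x[\tau_B<\tau],
\]
with $q=0$ outside $\Omega$.

\subsection{Standard facts}

\paragraph{Trajectories.} By Gronwall's lemma, $\P_x[\sup_{t\le T}|X_t-\varphi_t(x)|>\ve]\le e^{-c/h}$ for fixed $T$ and $\ve$, uniformly in $x$. Hence
\begin{equation}\label{q1}
q\ge1-e^{-c/h}\quad\text{on every compact subset of }\A.
\end{equation}
For a path $\gamma:[0,T]\to\R^d$, let $I(\gamma)=\frac12\int_0^T|\gamma'+\nabla f(\gamma)|^2$. For all $\ve,\delta>0$, by~\cite[Chapter 4, Theorem 1.1]{FW},
\begin{equation}\label{LD}
\P_{\gamma(0)}\Big[\sup_{t\le T}|X_t-\gamma(t)|<\ve\Big]\ge e^{-(I(\gamma)+\delta)/h},
\end{equation}
uniformly over the paths of bounded duration and action.

\paragraph{Local elliptic estimates.} Let $Lw=-\lambda w$ with $0\le\lambda\le1$. In the variable $(x-y)/h$, this equation is uniformly elliptic with uniformly smooth coefficients. The interior and boundary estimates of~\cite[Chapters 6 and 8]{GT} give
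\begin{equation}\label{ell}
h^j|\nabla^jw(y)|\le Ch^{-d}\int_{B(y,h)}|w|,\qquad j\le2.
\end{equation}
This holds uniformly on the compact subsets of the open set where the equation is satisfied. It also holds up to a compact subset of a face $S$, if $w$ is an $H^1$ solution on the side of $S$ with zero trace on $S$. The integral is then restricted to that side. In this case, if $|w|\le M$ near $y\in S$, Taylor's formula gives, for small $s>0$,
\begin{equation}\label{quot}
-\pa_nw(y)=s^{-1}w(y-sn)+O(Msh^{-2}).
\end{equation}

\paragraph{Green functions.} We refer to~\cite{CZ} for the potential theory of arbitrary bounded open sets. Let $g$ be the Green function of $\Omega$ with respect to $m$, so that $\E_x\int_0^\tau\psi(X_t)dt=\int g(x,\cdot)\psi\,dm$. It is symmetric. Away from $x$, the function $g(x,\cdot)$ is $L$-harmonic and coincides with an element of $H^1_0(\Omega)$. Let $g_D$ be the Green function of $D$.

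For an initial law $\mu$, set $v_\mu=\int g(x,\cdot)\mu(dx)$. Then $v_x=g(x,\cdot)$, and $v_{\nu_h}=u_h/(\lambda_h\int u_hdm)$ is bounded. If $\psi\in C^2(\Omega)$ is bounded together with $\nabla\psi$ and $L\psi$, It\^o's formula gives
\begin{equation}\label{dynkin}
\E_\mu\Big[\lim_{t\uparrow\tau}\psi(X_t)\Big]=\mu(\psi)+\int_\Omega v_\mu\,L\psi\,dm.
\end{equation}
Let $S$ be an attracted face. We may take for $\psi$ a smooth function supported near a point of $S$, multiplied by the indicator function of the side of $S$. Green's formula then yields, for $\mu=\nu_h$ or $\mu=\delta_x$,
\begin{equation}\label{dens}
p_\mu=-\tfrac h2\,\pa_nv_\mu\;e^{-\frac2hf}.
\end{equation}
Finally, the strong Markov property gives
\begin{equation}\label{dec}
v_\mu(y)=\E_y[v_\mu(X_{\tau_B});\,\tau_B<\tau]+
\begin{cases}
\lambda_h\,\E_y\int_0^{\tau\wedge\tau_B}v_\mu(X_t)\,dt&\text{if }\mu=\nu_h,\\
g_D(x,y)&\text{if }\mu=\delta_x,\ x\in D.
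\end{cases}
\end{equation}

\subsection{Time scales and leveling}

\begin{lemma}\label{l:time}
Let $V$ be the supremum over $x\in\overline\Omega$ of the infimum of $I(\gamma)$, over the paths from $x$ to $\{x_0\}\cup(\R^d\setminus\overline\Omega)$. For every $\delta>0$,
\[
T_h\le e^{(V+\delta)/h},\qquad \lambda_h\le e^{-\frac2h(\min_{\pa\Omega}f-f(x_0)-\delta)}.
\]
Thus \textbf{[A2]} holds if $V<2(\min_{\pa\Omega}f-f(x_0))$. Under \textbf{[A3]}, $V=0$.
\end{lemma}

\begin{proof}
Each $x\in\overline\Omega$ is joined to the interior of $B$ or to the exterior of $\overline\Omega$ by a path of action at most $V+\delta$. A segment of length $\ve$, run at unit speed, has action $O(\ve)$. So the points near $x$ are joined to the same end point with action at most $V+2\delta$. By compactness and~\eqref{LD}, there is $T$ such that $\P_x[\tau\wedge\tau_B\le T]\ge e^{-(V+3\delta)/h}$ for all $x\in\Omega$. The Markov property gives $T_h\le Te^{(V+3\delta)/h}$.

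Under \textbf{[A3]}, one can use a short segment, then the flow, then possibly a short segment to $x_0$. Hence $V=0$.

For $\lambda_h$, use the Rayleigh quotient of $\theta\circ f$, where $\theta$ is smooth, equal to $1$ below $\min_{\pa\Omega}f-\delta/2$, and equal to $0$ above $\min_{\pa\Omega}f-\delta/4$.
\end{proof}

\begin{lemma}\label{l:level}
If $Lw=-\lambda w$ on $B(x_0,3r)$ with $0\le\lambda\le\min(1,\kappa/2)$, then
\[
\max_Bw-\min_Bw\le e^{-c/h}\sup_{B(x_0,3r)}|w|.
\]
\end{lemma}

\begin{proof}
Differentiating the equation gives $L\nabla w=(\Hess f-\lambda)\nabla w$. Hence $L|\nabla w|^2\ge\kappa|\nabla w|^2$. Let $\theta=\kappa/d$ and $\phi=\exp(\theta(|x-x_0|^2-4r^2)/h)$. Since $(x-x_0)\cdot\nabla f\ge\kappa|x-x_0|^2$,
\[
L\phi\le\big(\theta d+2\theta(\theta-\kappa)|x-x_0|^2/h\big)\phi\le\kappa\phi.
\]
By the maximum principle for $L-\kappa$, we have $|\nabla w|^2\le\phi\max_{\pa B(x_0,2r)}|\nabla w|^2$ on $B(x_0,2r)$. This maximum is at most $Ch^{-2}\sup|w|^2$ by~\eqref{ell}, and $\phi\le e^{-3\theta r^2/h}$ on $B$.
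\end{proof}

\subsection{The eigenfunction and the committor}

\begin{proposition}\label{p:red}
Assume \textbf{[A1]} and \textbf{[A2]}, and set $w_h=u_h/u_h(x_0)$. Then
\[
\sup_\Omega|w_h-q|\le e^{-c/h},\qquad
\lambda_hv_{\nu_h}(x_0)=\frac{1+O(e^{-c/h})}{Z_h},\qquad
u_h(x_0)=\frac{1+O(e^{-c/h})}{\sqrt{Z_h}}.
\]
Moreover,~\eqref{tail} holds.
\end{proposition}

\begin{proof}
The function $w_h$ is proportional to $v_{\nu_h}$. By~\eqref{dec}, $\sup w_h\le\max_Bw_h+\lambda_hT_h\sup w_h$, so $\sup w_h\le2\max_Bw_h$. Lemma~\ref{l:level} now gives $w_h=1+O(e^{-c/h})$ on $B$. Inserting this in~\eqref{dec} proves the first estimate.

By \textbf{[A1]}, $m(D)\le e^{-c/h}Z_h$. Hence $\int w_hdm$ and $\int w_h^2dm$ are both $Z_h(1+O(e^{-c/h}))$. The other two estimates follow from $\lambda_h\int v_{\nu_h}dm=1$ and $\int u_h^2dm=1$.

Let $\psi=\theta\circ f$, where $\theta\ge0$ is smooth, vanishes below $E'-\delta/2$ and equals $1$ above $E'$. Since $\nu_h=\lambda_hv_{\nu_h}m$, formula~\eqref{dynkin} gives
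\[
k_h(\{f\ge E'\})\le\lambda_h\int v_{\nu_h}(\lambda_h\psi+L\psi)\,dm\le CZ_h^{-1}e^{-\frac2h(E'-\delta/2)}.
\]
This implies~\eqref{tail}, because by Laplace's method
\begin{equation}\label{Z}
Z_h=(\pi h)^{d/2}(\det\Hess f(x_0))^{-1/2}e^{-\frac2hf(x_0)}(1+O(h)).\qedhere
\end{equation}
\end{proof}

\section{Boundary layers and proof of Theorem~\ref{t:1}}\label{s:layer}

\subsection{Collars}

Let $S$ be a face and let $K'\subset S$ be compact. For small $\rho_0$, we use the coordinates $x=y-\rho n(y)$, with $y\in K'$ and $0\le\rho\le\rho_0$. Functions of $y$ are extended as constants in $\rho$. Let $F$ be a smooth function of $(y,\rho)$ which is positive when $y$ is on the boundary of $K'$ in $S$. We define the \emph{collar}
\[
\N=\{0<\rho<\rho_0,\ F<0\}.
\]
Its boundary consists of a bottom $\{\rho=0\}$, a top $\{\rho=\rho_0\}$ and a lateral part $\{F=0\}$. We take $\rho_0<r$, so that $\overline\N\cap B=\emptyset$. If $S$ is attracted, we also take $\rho_0$ so small that $\overline\N\setminus S\subset\A$. Let $\tau_\N$ be the exit time from $\N$, and set
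\[
Q(x)=\P_x[\rho(X_{\tau_\N})>0].
\]

\begin{lemma}\label{l:collar}
Assume that
\begin{equation}\label{C}
b\cdot\nabla F<0\ \text{ on }\overline\N\cap\{F=0\},\qquad \sup_x\E_x[\tau_\N]\le C/h.
\end{equation}
Then, on every compact subset of $\overline\N\cap\{F<0\}$, the probability of leaving $\N$ through the lateral part is at most $e^{-c/h}$, and $q\le Q$. If $S$ is attracted, then also $q\ge Q-e^{-c/h}$ there.
\end{lemma}

\begin{proof}
There is $\delta>0$ such that $b\cdot\nabla F\le-\delta$ on $\overline\N\cap\{F\ge-\delta\}$. For a small fixed $\theta>0$,
\[
Le^{\theta F/h}=\tfrac\theta h\big(b\cdot\nabla F+\tfrac\theta2|\nabla F|^2+\tfrac h2\Delta F\big)e^{\theta F/h}
\]
is negative on this set, and is at most $Ch^{-1}e^{-\theta\delta/h}$ elsewhere in $\N$. By It\^o's formula, the lateral probability is at most $e^{\theta F(x)/h}+Ch^{-2}e^{-\theta\delta/h}$.

For every open set $U$ disjoint from $B$, the strong Markov property gives
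\begin{equation}\label{sub}
q(x)\le\E_x[q(X_{\tau_U})],\quad\text{with equality if }U\subset\Omega.
\end{equation}
We take $U=\N$. Since $q=0$ on the bottom, $q\le Q$. If $S$ is attracted, the top is a compact subset of $\A$, and~\eqref{q1} gives the lower bound.
\end{proof}

\subsection{Faces which are transverse to the flow}

\begin{proposition}\label{p:trans}
Let $S$ be a face on which $\alpha:=\pa_nf>0$. There are functions $W_j(y,t)=P_j(y,t)e^{-2\alpha(y)t}$, with $P_j$ polynomial in $t$ and smooth in $y$, with $P_0=1$ and $P_j(y,0)=0$ for $j\ge1$, such that the following holds. Each $y_0\in S$ has a collar satisfying~\eqref{C} in which, for every $N$, uniformly for $y$ near $y_0$ and $\rho\le\rho_0$,
\[
Q=1-\sum_{j=0}^Nh^jW_j(y,\rho/h)+O(h^{N-1}).
\]
\end{proposition}

\begin{proof}
Take $K'=S\cap\overline{B(y_0,2\delta)}$ with $\delta$ small, and $F=|y-y_0|^2-\delta^2-M\rho$. On the bottom, $b\cdot\nabla\rho=\alpha$. So, for $M$ large and then $\rho_0<3\delta^2/M$ small, we have $b\cdot\nabla F<0$ and $L\rho\ge c$ in $\overline\N$. This gives~\eqref{C}.

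Set $t=\rho/h$ and expand the coefficients of $L$ in powers of $\rho=ht$:
\[
hL=\mathcal L_0+\sum_{j=1}^Nh^j\mathcal L_j+h^{N+1}\mathcal R_N,\qquad \mathcal L_0=\tfrac12\pa_t^2+\alpha\,\pa_t.
\]
The $\mathcal L_j$ are differential operators in $(y,t)$ whose coefficients are polynomial in $t$. The coefficients of $\mathcal R_N$ grow at most polynomially in $t$, uniformly in $h$. The $\mathcal L_j$ preserve the class of functions $Pe^{-2\alpha t}$, and
\[
\mathcal L_0(Pe^{-2\alpha t})=(\tfrac12\pa_t^2P-\alpha\,\pa_tP)e^{-2\alpha t}.
\]
The map $P\mapsto\frac12P''-\alpha P'$ is a bijection from the polynomials vanishing at $0$ onto all polynomials. We can therefore start from $W_0=e^{-2\alpha t}$ and solve $\mathcal L_0W_j=-\sum_{i=1}^j\mathcal L_iW_{j-i}$ recursively, with $W_j(y,0)=0$.

The sum $W=\sum_{j\le N}h^jW_j$ is bounded, equals $1$ on the bottom, is exponentially small on the top, and satisfies $LW=O(h^N)$. It\^o's formula and Lemma~\ref{l:collar} give $W=1-Q+O(e^{-c/h})+O(h^N)\,\E[\tau_\N]$.
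\end{proof}

\subsection{Faces contained in a stable manifold}

\begin{proposition}\label{p:tang}
Let $z$ be a saddle point. Let the face $S$ be a positively invariant open subset of $W^s(z)$ containing $z$, and let $K\subset S$ be compact. For every small $\rho_0$, there is a collar satisfying~\eqref{C}, with $F<0$ over $K$, such that for $y\in K$ and $\rho\le\rho_0$,
\[
\Big|Q-\erf\Big(\frac{a_z(y)\rho}{\sqrt h}\Big)\Big|\le C\sqrt h\,\erf\Big(\frac{a_z(y)\rho}{\sqrt h}\Big)+e^{-c/h}.
\]
Here $\erf(t)=\frac2{\sqrt\pi}\int_0^te^{-s^2}ds$.
\end{proposition}

\begin{proof}
\step{Step 1. The function $F$.} If $d=1$, take $F=-1$. Otherwise, let $K^*\subset S$ be the union of $\{z\}$ and of the forward trajectories from $K$. It is compact. Let $K'$ be a compact neighborhood of $K^*$ in $S$. Choose a smooth function $\xi\ge0$ on $S$ which vanishes near $K^*$ and is positive on $\pa K'$. Then $G=\int_0^\infty\xi\circ\varphi_t\,dt$ is smooth, vanishes on $K^*$, is at least some $c_0>0$ on $\pa K'$, and satisfies $b\cdot\nabla G=-\xi$ on $S$. For small $\ve>0$, the function
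\[
F=G+\ve(f|_S-f(z))-c_0/2
\]
is negative on $K^*$ and positive on $\pa K'$. On $S\setminus\{z\}$, we have $b\cdot\nabla F=-\xi-\ve|\nabla f|^2<0$. By continuity, the first condition in~\eqref{C} holds for small $\rho_0$.

\step{Step 2. The normal variable.} On $S$, the flow converges exponentially fast to $z$, and its derivatives are bounded in positive time, locally uniformly. Since $\beta(z)>0$, the integral $A=a_z^{-2}$ in~\eqref{a} converges together with all its derivatives. Differentiating along the flow gives $b\cdot\nabla A=2\beta A-2$, that is,
\[
b\cdot\nabla a_z+\beta a_z=a_z^3\quad\text{on }S.
\]
Since $b$ is tangent to $S$, we have $b\cdot\nabla\rho=\beta\rho+O(\rho^2)$. Hence $\ell=a_z(y)\rho$ satisfies
\[
b\cdot\nabla\ell=\ell\,|\nabla\ell|^2+O(\ell^2).
\]
For small $\rho_0$, this implies $L(\ell^2)\ge ch$ in $\N$, which gives the second condition in~\eqref{C}. It also implies that, for any function $\Theta$ of $t=\ell/\sqrt h$,
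\begin{equation}\label{Lt}
L\Theta=|\nabla\ell|^2\big(\tfrac12\Theta''+t\Theta'\big)+O\big(\sqrt h\,(1+t^2)\,|\Theta'|\big).
\end{equation}

\step{Step 3. Barriers.} Let $\Phi=\erf(t)$ and $\Gamma=e^{-t^2/2}$. We have $\frac12\Phi''+t\Phi'=0$ and $\frac12\Gamma''+t\Gamma'=-\frac12(1+t^2)\Gamma$. Since $\sqrt h\,t=\ell=O(\rho_0)$, formula~\eqref{Lt} gives, for small $\rho_0$,
\[
|L\Phi|\le C\sqrt h\,(1+t^2)\Gamma,\qquad L\Gamma\le-c(1+t^2)\Gamma.
\]
Set $\Psi=2\Phi+\Gamma-1$. From $1-\erf(t)\le e^{-t^2}$ we get $\Phi\le\Psi\le2\Phi$, and $L\Psi\le-c(1+t^2)\Gamma$ for small $h$. For a large fixed $M$, the functions $\Theta_\pm=\Phi\pm M\sqrt h\,\Psi$ thus satisfy $L\Theta_+\le0\le L\Theta_-$.

Both vanish on the bottom. Moreover $\Theta_-\le1$, $\Theta_+\ge0$, and $\Theta_+\ge1-e^{-c/h}$ on the top. It\^o's formula and Lemma~\ref{l:collar} yield $\Theta_-\le Q\le\Theta_++e^{-c/h}$ over $K$.
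\end{proof}

\subsection{Proofs of Theorem~\ref{t:1} and of its corollaries}

The bound~\eqref{tail} is part of Proposition~\ref{p:red}. The same proposition,~\eqref{dens},~\eqref{quot} and Lemma~\ref{l:collar} give, for small $s$,
\begin{equation}\label{kap}
\kappa_h(y)=-\tfrac h2\,\pa_nw_h(y)\big(1+O(e^{-c/h})\big),\qquad
-\pa_nw_h(y)=\frac{Q(y-sn)+O(e^{-c/h})}{s}+O\Big(\frac s{h^2}\Big).
\end{equation}
In case 1, we use Proposition~\ref{p:trans} with $s=h^{N/2}$, and obtain
\[
\kappa_h=-\tfrac12\sum_{j\le N}h^j\,\pa_tW_j(\cdot,0)+O(h^{N/2-1}).
\]
The first term is $\pa_nf$, and $N$ is arbitrary. In case 2, Proposition~\ref{p:tang} with $s=h^3$ gives $-\pa_nw_h=2a_z(\pi h)^{-1/2}(1+O(\sqrt h))$. This proves Theorem~\ref{t:1}.

In Corollary~\ref{c:1}, the flow maps $\overline\Omega$ into $\Omega$, so $\A=\Omega$ and $\pa\Omega$ is an attracted face. The formula for $p_{\nu_h}$ follows from item 1, since its integral is $1$. By~\eqref{kap} and Proposition~\ref{p:red}, $\pa_nu_h=-\frac2hZ_h^{-1/2}\pa_nf\,(1+O(h))$. Laplace's method and~\eqref{Z} give the second formula.

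At a saddle point $z$, the Hessian of $f|_{W^s(z)}$ has determinant $|\det\Hess f(z)|/\beta_z$, and $z$ is the only minimum point of $f$ on $W^s(z)$. Hence, for every relatively compact neighborhood $\Sigma$ of $z$ in $W^s(z)$,
\begin{equation}\label{lap}
Z_h^{-1}\int_\Sigma\sqrt{h/\pi}\;a_z\,e^{-\frac2hf}d\sigma=\kEK(z)(1+O(h)).
\end{equation}
Corollary~\ref{c:2} follows from item 2 with $S=\Gamma$. \qed

\section{The basin of attraction: proof of Theorem~\ref{t:2}}\label{s:basin}

Here $\A=\Omega$, so \textbf{[A1]}--\textbf{[A3]} hold.

\step{Step 1. Where the exits occur.} The sets $\Omega$ and $\pa\Omega$ are invariant under the flow. So each point of $\pa\Omega$ lies on the stable manifold of a critical point of $\pa\Omega$, which cannot be a local minimum. The stable manifolds of the points of index at least two have codimension at least two. They are polar for the Brownian motion, hence for $X$ by Girsanov's theorem. This proves the first assertion.

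Fix $z$ and $\gamma$. Let $S$ be the face $W^s(z)$, oriented so that its side is that of $\gamma$. Let $K$ be a small closed disc around $z$ in $S$. Every trajectory in $S$ which starts outside $K$ crosses $\pa K$, so $f\ge f(z)+\ve$ on $S\setminus K$ for some $\ve>0$. By~\eqref{tail},
\begin{equation}\label{out}
k_h(S\setminus K)\le e^{-c/h}\,\kEK(z).
\end{equation}

\step{Step 2. Items 1 and 2.} Fix a point of $\gamma$ and a neighborhood of this point. By the Hartman--Grobman theorem, every trajectory which starts on the side of $S$, close enough to $z$, enters this neighborhood. So, near $z$, the side of $S$ is contained in $\Omega$ in case 1, and is disjoint from $\Omega$ in case 2. The flow preserves $\Omega$ and the sides of $S$, and it brings each point of $S$ near $z$. The same alternative therefore holds near each point of $S$.

This proves item 2. In case 1 the face is attracted, and item 1 follows from Theorem~\ref{t:1},~\eqref{lap} and~\eqref{out}.

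\step{Step 3. Item 4.} The boundary of $\Omega$ may now accumulate on $S$, so we use a test function. Let $\chi\in C_c^\infty(S,[0,1])$ be equal to $1$ on $K$, and let $s=h^3$. Assume that
\begin{equation}\label{slope}
q(y-\rho n)\le\Xi(y)\rho+e^{-c/h}\quad\text{for }y\in\supp\chi,\ 0\le\rho\le s,
\end{equation}
where $0\le\Xi\le Ch^{-1/2}$. By Proposition~\ref{p:red}, $w_h$ (extended by zero) satisfies the same bound.

Let $\theta(t)=\max(1-t,0)^3$. Let $\psi=\chi(y)\theta(\rho/s)$ on the side of $S$, and $\psi=0$ elsewhere. This function is $C^2$ in $\Omega$, since $S\cap\Omega=\emptyset$. We have
\[
L\psi=\frac h{2s^2}\,\chi\,\theta''(\rho/s)+O(h/s),\qquad\theta''\ge0,\qquad\int_0^1t\,\theta''(t)\,dt=1.
\]
On its support, $dm=(1+O(s/h))\,e^{-\frac2hf(y)}d\sigma(y)\,d\rho$. By~\eqref{dynkin}, the rate of the exits through $K$ from the side of $S$ is at most $\lambda_hv_{\nu_h}(x_0)\int w_h(\lambda_h\psi+L\psi)\,dm$. With Proposition~\ref{p:red} and~\eqref{out}, we obtain
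\begin{equation}\label{upper}
k_h(z,\gamma)\le Z_h^{-1}\int_{\supp\chi}\big(\tfrac h2\,\Xi+Ch^2\big)e^{-\frac2hf}d\sigma+e^{-c/h}\kEK(z).
\end{equation}
Since $q\le Q$, Proposition~\ref{p:tang} shows that~\eqref{slope} holds with
\begin{equation}\label{Xi}
\Xi=2a_z(\pi h)^{-1/2}(1+C\sqrt h).
\end{equation}
Item 4 now follows from~\eqref{lap}.

\step{Step 4. Item 3: the committor is small near $z$.} Assume that $\gamma\subset S'=W^s(z')$, where $z'\in\pa\Omega$ is a saddle point. Let $\ve_h(R)$ be the supremum of $q$ over the part of $B(z,R\sqrt h)$ on the side of $S$. We claim that
\begin{equation}\label{claim}
\ve_h(R)\to0\quad\text{as }h\to0,\text{ for every }R.
\end{equation}

We first look at $S'$. At a point of $\gamma$ close to $z$, the normal $n'$ to $S'$ is orthogonal to $\gamma$, hence almost tangent to $S$. So $\Hess f(n',n')>0$ there. In formula~\eqref{a} for $a_{z'}(p)$, the integrand is thus at least $1$ as long as the trajectory of $p\in\gamma$ stays near $z$. It follows that
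\begin{equation}\label{a0}
a_{z'}(p)\to0\quad\text{as }p\to z\text{ along }\gamma.
\end{equation}

Next, take a collar $\N$ for $S$ as in Proposition~\ref{p:tang}, inside a small fixed neighborhood of $z$. Let $\zeta$ be the squared distance to the local unstable manifold of $z$. This curve is invariant and $\Hess f$ is positive in its normal directions. Therefore, in $\N$,
\[
L\zeta\le-c\zeta+Ch,\qquad|\nabla\zeta|=2\sqrt\zeta,\qquad \tfrac h2+\beta_z\rho^2\le L(\rho^2)\le C(h+\rho^2).
\]
Let $\omega=(\rho^2+Mh)^\eta$, with $M=4/\beta_z$ and $0<\eta<1$. Then
\[
L\omega=\eta(\rho^2+Mh)^{\eta-1}\Big(L(\rho^2)-\frac{2(1-\eta)h\rho^2}{\rho^2+Mh}\Big),
\]
so that $c\eta\,\omega\le L\omega\le C\eta\,\omega$. Also $|\nabla\omega|\le C\omega/\sqrt h$. It follows that
\[
L\big((\zeta-C_1h)\omega\big)\le\omega\big(-c\zeta+Ch+C\eta\zeta-cC_1\eta h+C\sqrt{h\zeta}\big)\le0,
\]
if $\eta$ is chosen small and then $C_1$ large. These choices do not depend on $\rho_0$.

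Let $x\in\N$ with $|x-z|\le R\sqrt h$. It\^o's formula gives $\E_x[(\zeta\omega)(X_{\tau_\N})]\le(R^2+C_1)h\max_{\overline\N}\omega$. The maximum of $\omega$ is its value on the top. So, for every $R'$, the probability of leaving $\N$ through the top with $\zeta>R'^2h$ is at most $(R^2+C_1)/R'^2$.

The other points of the top are at distance at most $R'\sqrt h$ from $\gamma\subset S'$. As $h\to0$, they converge to the point $p$ where $\gamma$ meets the top. Proposition~\ref{p:tang}, applied to the two sides of $S'$, shows that $q\le2R'a_{z'}(p)+o(1)$ at these points. By~\eqref{sub} and Lemma~\ref{l:collar},
\[
\limsup_{h\to0}\ve_h(R)\le\frac{R^2+C_1}{R'^2}+2R'a_{z'}(p).
\]
We let $\rho_0\to0$, using~\eqref{a0}, and then $R'\to\infty$. This proves~\eqref{claim}.

\step{Step 5. End of the proof of item 3.} Let $U$ be the part of $B(z,3R\sqrt h)$ on the side of $S$. By~\eqref{sub}, $q(x)\le\ve_h(4R)\,\P_x[X_{\tau_U}\notin S]$ in $U$. This probability is $L$-harmonic, is bounded by $1$, and vanishes on $S$. In the variable $(x-z)/\sqrt h$, the coefficients of $L$ are uniformly smooth on $U$, because $\nabla f(z)=0$. The boundary gradient estimate thus bounds the probability by $C_R\,\rho/\sqrt h$ on $B(z,2R\sqrt h)$.

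In~\eqref{upper}, we can therefore take $\Xi=o(h^{-1/2})$ for $|y-z|\le R\sqrt h$, and~\eqref{Xi} elsewhere. This gives $\limsup k_h(z,\gamma)/\kEK(z)\le Ce^{-cR^2}$. Since $R$ is arbitrary, item 3 follows. \qed

\section{Other initial conditions: proof of Theorem~\ref{t:3}}\label{s:init}

In this section, $T_h\le e^{\delta/h}$ for every $\delta>0$, and $E>f(x_0)$, by Lemma~\ref{l:time}. Let $x\in D$ and let $\varrho$ be small. Since $\int g_D(x,\cdot)\,dm\le T_h$, estimate~\eqref{ell} gives
\begin{equation}\label{gD}
g_D(x,y)\le e^{(2f(x)+C\varrho+\delta)/h}
\end{equation}
for $\varrho\le|y-x|\le2\varrho$, with $C$ independent of $\varrho$. By symmetry and the strong Markov property at the hitting time of $\overline{B(x,\varrho)}$, the bound extends to all $y$ with $|y-x|\ge\varrho$. It is locally uniform in $x$.

\subsection{Initial conditions below the exit level}

We prove item 1. The exit law from a point near $x_0$ is a mixture of the exit laws from a small sphere around $x_0$. We may thus assume that $x$ lies in a compact set disjoint from $B(x_0,4r)$, after decreasing $r$. We take $\varrho<r$.

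The committor is the potential of its equilibrium measure: $q=\int g(\cdot,y)\,\mathfrak e(dy)$, where $\mathfrak e$ is a positive measure on $\pa B$, of mass $|\mathfrak e|$. Hence
\begin{equation}\label{eq}
\mu(q)=\int v_\mu\,d\mathfrak e.
\end{equation}
For $\mu=\nu_h$, the left-hand side is $1+O(e^{-c/h})$. So Proposition~\ref{p:red} and~\eqref{Z} give
\begin{equation}\label{cap}
|\mathfrak e|^{-1}=v_{\nu_h}(x_0)\big(1+O(e^{-c/h})\big)=e^{(2E+o(1))/h}.
\end{equation}
For $\mu=\delta_x$, formulas~\eqref{eq} and~\eqref{q1} give $\max_Bv_x\ge1/(2|\mathfrak e|)$. Since $f(x)<E$, we can choose $\varrho$ and $\delta$ in~\eqref{gD} so that $g_D(x,\cdot)\le e^{-c/h}/|\mathfrak e|$ outside $B(x,\varrho)$. Then~\eqref{dec} gives $v_x\le2\max_Bv_x$ outside $B(x,\varrho)$.

By Lemma~\ref{l:level}, $v_x$ is constant on $B$ up to a factor $1+O(e^{-c/h})$. By~\eqref{eq}, this constant is $|\mathfrak e|^{-1}$ up to such a factor. Using~\eqref{dec} once more, we obtain
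\[
|v_x-v_{\nu_h}|\le e^{-c/h}\,v_{\nu_h}(x_0)\quad\text{outside }B(x,\varrho).
\]
We apply~\eqref{quot} to both functions, with $s=e^{-c/(2h)}$. This shows that $\pa_n(v_x-v_{\nu_h})/v_{\nu_h}(x_0)$ is exponentially small. On the other hand, $-\pa_nv_{\nu_h}\ge ch^{-1/2}v_{\nu_h}(x_0)$ by Theorem~\ref{t:1}. In view of~\eqref{dens}, this proves~\eqref{same}.

If $E'\ge E$ and $\delta,\varrho$ are small, the test function used to prove~\eqref{tail} vanishes on $B(x,\varrho)$. The same proof then applies to $\P_x$. \qed

\medskip
Now let $x\in\A\setminus\{x_0\}$ be arbitrary. Take $r$ so small that $x\notin B$ and $f<E$ on $B$. The strong Markov property at $\tau_B$, item 1 and~\eqref{q1} give
\begin{equation}\label{routes}
p_x=p_{\nu_h}\big(1+O(e^{-c/h})\big)+p_x^D,\qquad p_x^D=-\tfrac h2\,\pa_ng_D(x,\cdot)\,e^{-\frac2hf}.
\end{equation}
Here $p_x^D$ is the density of the exits which occur before $\tau_B$. By Theorem~\ref{t:1},
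\begin{equation}\label{order}
p_{\nu_h}(y)=e^{-\frac2h(f(y)-E+o(1))}.
\end{equation}

\subsection{An Agmon estimate and the threshold}\label{s:agmon}

We prove item 2. The case $x=x_0$ follows from item 1, since $H(x_0,y)\le f(x_0)<E$.

\step{Step 1. A Hardy inequality.} Let $\mathcal C$ be the finite set of the critical points in $\overline\Omega\setminus\{x_0\}$. For $z\in\mathcal C$, let $\Pi_z\ne0$ be the orthogonal projection on the negative eigenspace of $\Hess f(z)$. Take $\eta$ so small that the balls $B(z,\eta)$ are disjoint and that $-\operatorname{tr}(\Pi_z\Hess f)\ge2c_0>0$ on $B(z,\eta)$. Let $\vartheta:\R^d\to[0,1]$ be smooth, equal to $0$ on the balls $B(z,\eta/2)$ and to $1$ outside the balls $B(z,\eta)$. We claim that, for every $\ve\in(0,1)$ and for $h$ small,
\begin{equation}\label{hardy}
h^2\int|\nabla\psi|^2dm\ge\int\big((1-\ve)\vartheta^2|\nabla f|^2+c_0h\big)\psi^2\,dm,\qquad\psi\in H^1_0(D).
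\end{equation}
For a smooth vector field $Y$, expanding $\int|h\nabla\psi-\psi Y|^2dm\ge0$ gives
\[
h^2\int|\nabla\psi|^2dm\ge\int\big(2Y\cdot\nabla f-|Y|^2-h\operatorname{div}Y\big)\psi^2\,dm.
\]
Take $Y=(\Pi_z+\vartheta^2(1-\Pi_z))\nabla f$ on $B(z,\eta)$, and $Y=\nabla f$ elsewhere. Then $2Y\cdot\nabla f-|Y|^2\ge\vartheta^2|\nabla f|^2$ and $-\operatorname{div}Y\ge2c_0-C\vartheta$. Since $|\nabla f|$ is bounded from below on $D\cap\supp\vartheta$, we have $\ve\vartheta^2|\nabla f|^2-Ch\vartheta\ge-C'h^2$ on $D$. This proves~\eqref{hardy}.

\step{Step 2. Upper bound on the direct exits.} Let $\Lambda(y)$ be the infimum of $\int(1-\ve)\vartheta(\gamma)|\nabla f(\gamma)||\gamma'|$ over the paths in $\Omega$ from $x$ to $y$. This function is Lipschitz, and $|\nabla\Lambda|\le(1-\ve)\vartheta|\nabla f|$.

Since $\Omega$ is Lipschitz, the part of a path between its first and last visits to $\overline{B(z,\eta)}$ can be replaced by a path in $\Omega$ of length at most $C\eta$. Doing this successively for the balls that the path meets, we find
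\[
\Lambda\ge(1-\ve)\,d_a(x,\cdot)-C\eta,
\]
with $C$ independent of $\eta$.

Let $\chi$ be smooth, equal to $0$ on $B(x,\varrho)$ and to $1$ outside $B(x,2\varrho)$. Set $G=g_D(x,\cdot)$ and $\omega=\chi e^{\Lambda/h}$. Testing the equation $LG=0$ against $\omega^2G$ gives $\int|\nabla(\omega G)|^2dm=\int|\nabla\omega|^2G^2dm$. We apply~\eqref{hardy} to $\psi=\omega G$. The term $|\nabla\Lambda|^2\omega^2G^2$ is absorbed, and $\Lambda\le C\varrho$ on $\supp\nabla\chi$. Therefore, by~\eqref{gD} and $\int G\,dm\le T_h$,
\[
c_0h\int\chi^2G^2e^{\frac2h(\Lambda-f)}dy\le Ce^{C\varrho/h}\int_{\supp\nabla\chi}G^2dm\le e^{(2f(x)+C\varrho+3\delta)/h}.
\]
By~\eqref{ell}, uniformly for $y$ in a compact subset of $S$,
\[
|\pa_nG(y)|\le e^{(f(x)+f(y)-\Lambda(y)+C\varrho+2\delta)/h}.
\]
Since $\ve,\eta,\varrho,\delta$ are arbitrarily small, $p_x^D(y)\le e^{-\frac2h(f(y)-H(x,y)-o(1))}$. Together with~\eqref{routes} and~\eqref{order}, this proves~\eqref{same} when $H(x,y)<E$.

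\step{Step 3. Lower bound on the direct exits.} Let $\Sigma$ be a neighborhood of $y\in S$. For small $s$, choose a path $\gamma$ in $\Omega$ from $x$ to $y-sn$, of Agmon length at most $d_a(x,y)+\delta$. Run it at speed $|\nabla f|+\ve$, so that
\[
\tfrac12|\gamma'+\nabla f|^2=\tfrac12\ve^2+|\gamma'||\nabla f|+\gamma'\cdot\nabla f.
\]
Its duration is $O(1/\ve)$, so the first term contributes $O(\ve)$ to the action. Continue along the segment from $y-sn$ to $y+sn$, at unit speed. For $s$ and then $\ve$ small, the total action is at most
\[
d_a(x,y)+f(y)-f(x)+2\delta=2(f(y)-H(x,y))+2\delta.
\]
Every trajectory close enough to this path leaves $\Omega$ through $\Sigma$. By~\eqref{LD},
\[
\P_x[X_\tau\in\Sigma]\ge e^{-\frac2h(f(y)-H(x,y)+2\delta)}.
\]
By~\eqref{tail}, $\P_{\nu_h}[X_\tau\in\Sigma]\le e^{-\frac2h(\inf_\Sigma f-E-\delta)}$. If $H(x,y)>E$, we conclude by taking $\Sigma$ and $\delta$ small. \qed

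\subsection{The optimal set of initial conditions}

We prove item 3. Here $E=\min_{\pa\Omega}f$, and the condition $f(x)<E$ is sufficient by item 1.

Assume that $f(x)\ge E$. The backward trajectory of $x$ avoids $B$ and crosses $\pa\Omega$ transversally at some point $y$, before some time $T$. Let $\widetilde\P_x$ be the law of the diffusion with drift $+\nabla f$. By the formulas of Girsanov and It\^o, up to the time $t=\tau\wedge T$,
\[
\frac{d\P_x}{d\widetilde\P_x}=\exp\Big(-\frac2h\big(f(X_t)-f(x)\big)+\int_0^t\Delta f(X_s)\,ds\Big).
\]
Let $\Sigma_h=\pa\Omega\cap B(y,R\sqrt h)$. By Gronwall's lemma and transversality, for a large fixed $R$, the event $\{\tau<\tau_B\wedge T,\ X_\tau\in\Sigma_h\}$ has $\widetilde\P_x$-probability at least $1/2$. Hence
\[
\int_{\Sigma_h}p_x^D\,e^{\frac2hf}d\sigma\ge c\,e^{\frac2hf(x)}\ge c\,e^{\frac2hE}.
\]
On the other hand, $\sigma(\Sigma_h)\le Ch^{\frac{d-1}2}$. Also $\int_{\pa\Omega}e^{-\frac2hf}d\sigma\ge ch^{\frac{d-1}2}e^{-\frac2hE}$, because $f|_{\pa\Omega}$ grows at most quadratically near a minimum point. So Corollary~\ref{c:1} gives
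\[
\int_{\Sigma_h}p_{\nu_h}e^{\frac2hf}d\sigma\le Ce^{\frac2hE}.
\]
It follows that $\sup_{\Sigma_h}p_x^D/p_{\nu_h}\ge c/C$. By~\eqref{routes}, $p_x/p_{\nu_h}$ does not converge uniformly to~$1$. \qed

\end{document}
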